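# Optimal Compression of Stationary Pulses below the Absorption Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a stored pulse can be compressed in a multi-level medium with electromagnetically induced transparency (EIT). One differential inequality is shown to be necessary and sufficient for converting one excitation profile into another. From it we obtain, in closed form, the best efficiency for moving an excitation into a central slab of width $w$, over all numbers of levels and all local controls. For a medium of length $L$ and absorption length $l$, the smallest width at fixed efficiency scales as $l^2/L$, far below $l$. Explicit solutions of the linear Maxwell–Bloch equations approach this optimum and hold the compressed pulse without spreading.

---

Counter-propagating pump fields can bring a light pulse to rest in an EIT medium [1,2]. Since interactions between stored photons grow with their density, the spatial compression of such pulses has long been a goal. Zimmer *et al.* [3] demonstrated compression numerically with moving pump foci, but left its efficiency unquantified and unoptimized. Liu *et al.* [4] derived an adiabatic, shape-preserving polariton equation for an $m$-level system, and proposed that more levels give tighter localization at small loss. Otterbach *et al.* [5] later found that confinement by a static potential stops at an effective Compton length. Traps made of structured pumps remain under study [6]. To our knowledge, the smallest loss at which a given width can be reached has not been determined.

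Quantum memories supply a benchmark. Storage in a medium of length $w\gg l$ with a single travelling pump has an optimal error of about $2.9\,l/w$ [7]. Driving from both ends raises the efficiency to $w/(w+2l)$ [8]. Both schemes fail for $w\ll l$. It is also known that surrounding atoms can act as a cavity, either as an ordered lattice [9] or through an optically induced grating [10]. In this Letter we find all the profiles that can be reached in a disordered multi-level medium, and solve the compression problem exactly. The resulting width is smaller than the benchmark by a factor proportional to the optical depth.

We use the one-dimensional model of Ref. [4] on $|z|\le L/2$. Each of the $m-2$ probe fields $E_\sigma$ travels in a direction $s_\sigma=\pm1$ and couples the ground state $|b\rangle$ to $|e_\sigma\rangle$ with collective strength $G_\sigma$. A pump $\Omega_\sigma(z,t)$ couples $|e_\sigma\rangle$ to the metastable state $|c\rangle$. At low excitation, the optical coherences $P_\sigma$ and the spin wave $S$ obey

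$$(\partial_t+s_\sigma c\,\partial_z)E_\sigma=iG_\sigma P_\sigma, \tag{1}$$

$$\partial_tP_\sigma=-\Gamma_\sigma P_\sigma+iG_\sigma E_\sigma+i\Omega_\sigma S,\qquad \partial_tS=i\sum_\sigma\Omega_\sigma^*P_\sigma . \tag{2}$$

The equations are linear and the decay adds only vacuum noise. We may therefore treat the amplitudes as mode functions, and an efficiency acts on any quantum state as a beam-splitter transmissivity. We write $l=\min_\sigma c\Gamma_\sigma/G_\sigma^2$ for the shortest amplitude absorption length.

For the upper bounds we allow a general *local control*. The atoms may have any number of metastable states $S_\mu$, and the pump terms in Eq. (2) may be replaced by any bounded Hermitian coupling $H(z,t)$ among the $P_\sigma$ and $S_\mu$. This includes detunings, phase mismatches, level shifts and modulated pumps. The atomic excitation density $\rho=\sum|P_\sigma|^2+\sum|S_\mu|^2$ then satisfies

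$$\partial_t\rho+\sum_\sigma(\partial_t+s_\sigma c\,\partial_z)|E_\sigma|^2=-2\sum_\sigma\Gamma_\sigma|P_\sigma|^2, \tag{3}$$

whatever $H$ is. In particular the evolution is contractive: the $L^2$ distance between two solutions with the same control and the same incoming light cannot grow.

Some spatial structure is needed for compression. In an unbounded medium with $z$-independent controls, each Fourier component contracts separately. For an initial spin wave $S=\int\tilde S(k)e^{ikz}dk$ with $\tilde S\ge0$, such as a Gaussian, this gives $\sqrt{\rho(z,t)}\le\int\tilde S\,dk=S(0,0)$. Its peak density never increases, for any $m$.

We first derive a constraint on every process that takes a stored density $\rho_0$ at $t=0$ to a density $\rho_1$ at $t=T$. No probe light is present initially and none enters. For $t>T$ we set the source in Eq. (1) to zero, so that any remaining light leaves freely. The numbers of photons that cross the plane $z$ in the two directions are

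$$U(z)^2=c\sum_{s_\sigma=+1}\int|E_\sigma|^2dt,\qquad V(z)^2=c\sum_{s_\sigma=-1}\int|E_\sigma|^2dt . \tag{4}$$

Thus $U$ is the norm of the vector $\mathbf e(z)=\{\sqrt c\,E_\sigma(z,t+z/c)\}_{s_\sigma=+1}$ in the space of square-integrable functions of $t$. Let a prime denote $\partial_z$. By Eq. (1), $\mathbf e'$ has components $iG_\sigma P_\sigma/\sqrt c$. Since $|U'|\le\|\mathbf e'\|$,

$$l\,U'^2\le\sum_{s_\sigma=+1}\Gamma_\sigma\int_0^T|P_\sigma|^2dt ,$$

and likewise for $V$. Integrating Eq. (3) over time gives

$$\rho_1\le\rho_0-A_+-A_-,\qquad U(-L/2)=V(L/2)=0, \tag{5}$$

where

$$A_+=(U^2)'+2l\,U'^2,\qquad A_-=-(V^2)'+2l\,V'^2 .$$

The control and the level number have dropped out. An analogous reduction to time-integrated quantities was used for finite-dimensional dissipative systems in Ref. [11].

We next show that Eq. (5) is also sufficient. Four levels are enough, with one forward and one backward channel of equal $G$ and $\Gamma$. As in impedance matching [12], we prescribe the probe fields and solve for the pumps. The phase of the initial spin wave can be absorbed into the pumps, so we take $S(z,0)=\sqrt{\rho_0}$.

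Let $f(t)=T^{-1/2}f_0(t/T)$, where $f_0$ is real, smooth, supported inside $(0,1)$, and has $\int f_0^2=1$. Put $F(t)=\int_{-\infty}^tf^2$, $f_\pm=f(t\mp z/c)$ and $F_\pm=F(t\mp z/c)$. For real $U,V$ we write $P_\pm=-ip_\pm$ and set

$$
\begin{aligned}
E_+&=Uf_+/\sqrt c,\qquad p_+=\sqrt c\,U'f_+/G,\\
E_-&=Vf_-/\sqrt c,\qquad p_-=-\sqrt c\,V'f_-/G,\\
S^2&=\rho_0-A_+F_+-A_-F_--p_+^2-p_-^2,\\
\Omega_\pm&=-(\partial_tp_\pm+\Gamma p_\pm+GE_\pm)/S .
\end{aligned}\tag{6}
$$

The first two lines solve Eq. (1), and the last line is the equation for $P_\pm$. The equation for $S$ then becomes

$$\partial_tS^2=-2\sum_\pm p_\pm(\partial_tp_\pm+\Gamma p_\pm+GE_\pm)=-\sum_\pm\left(\partial_tp_\pm^2+A_\pm f_\pm^2\right),$$

which the third line solves. Hence Eq. (6) is an exact solution as long as $S^2>0$.

Write $A=A_++A_-$. Suppose first that $U'$ and $V'$ are bounded, and that $\rho_0$ and $\rho_0-A$ both exceed a positive constant. Since $f^2=O(1/T)$,

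$$S^2=(1-F)\rho_0+F(\rho_0-A)+O(1/T)$$

uniformly in $z$ and $t$. For large finite $T$ this is bounded away from zero. The pumps are then bounded, and they convert $\rho_0$ exactly into $\rho_0-A$.

Now assume only that $U',V'$ are square integrable and $\rho_0-A\ge0$. Choose smooth $U_n,V_n$ with the same entry values whose derivatives converge to $U',V'$ in $L^2$. Then $A_n\to A$ in $L^1$. The density $\rho_{0n}=\rho_0+|A_n-A|+1/n$ and its image $\rho_{0n}-A_n$ are both at least $1/n$, so the previous case applies to them. Apply the resulting pumps to the true initial state. By contractivity, the final state changes by at most

$$\|\sqrt{\rho_{0n}}-\sqrt{\rho_0}\|_2\le\|\rho_{0n}-\rho_0\|_1^{1/2}\to0 .$$

A surplus $q=\rho_0-A-\rho_1\ge0$ is removed by a second pulse with $V_n=0$ and $U_n'=(q/2l)^{1/2}\,\mathrm{sgn}\sin(nz/l)$. Here $U_n\to0$ uniformly, so $A_n\to q$ in $L^1$ and the same argument applies.

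Conversely, a limit of reachable densities still obeys Eq. (5). Integrating that inequality gives $2l\int(U'^2+V'^2)\le\int\rho_0$. A subsequence of the $U,V$ therefore converges uniformly, with weakly convergent derivatives. By lower semicontinuity, the inequality integrated over any interval survives the limit. We have proved the following criterion.

*A stored density $\rho_0$ can be converted into $\rho_1\ge0$, to arbitrary accuracy in $L^1$, if and only if Eq. (5) holds for some real $U,V$ with square-integrable derivatives. Necessity holds for every $m$ and every local control. Sufficiency holds already for $m=4$ with resonant pumps.*

The construction also works for $U(-L/2)\ne0$, where it describes an incoming pulse of shape $f$.

The pumps can even be constant plane waves, if two more metastable levels are available. Let a fixed real $\Omega$ couple $P_\pm$ to new spin waves $C_\pm$, in place of $S$. Let these be coupled to $S$ by ground-state transitions:

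$$\partial_tC_\pm=i\Omega P_\pm+R_\pm S,\qquad \partial_tS=-R_+C_+-R_-C_- .$$

The fields of Eq. (6) remain an exact solution if $C_\pm=-(\partial_tp_\pm+\Gamma p_\pm+GE_\pm)/\Omega$ and $R_\pm=(\partial_tC_\pm-\Omega p_\pm)/S$. The only change in $S^2$ is the term $-C_+^2-C_-^2=O(1/T)$, so the proof is unaffected. All spatial structure now lies in $R_\pm(z,t)$, which need carry no optical wave vector.

We now apply the criterion to compression into the slab $|z|\le w/2$. Until Eq. (10) we measure lengths in units of $l$. Each outer region has length $D=(L-w)/2$, and we put $\beta=D/(D+2)$. On a segment of length $h$ along which $U$ goes from $u$ to $v$, the Cauchy–Schwarz inequality gives

$$\int A_+dz\ \ge\ v^2-u^2+\frac2h(v-u)^2\ \ge\ -\frac{h}{h+2}\,u^2 . \tag{7}$$

The first step is an equality for linear $U$, and the second for $v=2u/(h+2)$.

Take a weight $\phi=1$ in the slab and $\phi=\eta\in(0,1)$ outside. Let $U_1=U(-w/2)$ and $U_2=U(w/2)$. We use the first step of Eq. (7) on the left region and the slab, and the second on the right region:

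$$\int\phi A_+dz\ \ge\ \Big(\frac\eta\beta-1\Big)U_1^2+(1-\eta\beta)U_2^2+\frac2w(U_1-U_2)^2 . \tag{8}$$

The coefficient of $U_2^2$ is positive, so this quadratic form is a perfect square when its determinant vanishes. That happens for

$$\frac{(1-\eta)^2}{\eta}=\beta+\frac1\beta-2+\frac2w\Big(\frac1\beta-\beta\Big)=\frac{4(L+2)}{wD(D+2)} . \tag{9}$$

With this $\eta$ we have $\int\phi A_+\ge0$, and by reflection $\int\phi A_-\ge0$. Equation (5) then shows that $\int\phi\rho_1\le\int\phi\rho_0$ in every process.

To reach equality, put $B=1-\eta\beta\in(0,1)$. The form (8) vanishes at $U_2=1$, $U_1=r\equiv1+wB/2$. Let $y$ be the distance from the nearer end of the medium. The piecewise linear function $U_*$ that saturates every step is

| Region | $U_*$ | $A_+$ |
|---|---|---|
| left | $ry/D$ | $2r^2(y+1)/D^2$ |
| slab | $1+B(w/2-z)/2$ | $-B(U_*-B/2)<0$ |
| right | $(y+2)/(D+2)$ | $-2(y+1)/(D+2)^2$ |

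Take $U=\sqrt{\alpha_+}\,U_*(z)$ and $V=\sqrt{\alpha_-}\,U_*(-z)$. In the left (upper signs) and right (lower signs) regions,

$$A=2(y+1)\left[\frac{r^2\alpha_\pm}{D^2}-\frac{\alpha_\mp}{(D+2)^2}\right].$$

Because $r/D>1/(D+2)$, any two non-negative values of the brackets can be produced with $\alpha_\pm\ge0$. Hence any initial density proportional to $y+1$ on each side can be matched by $A$, and the outer regions are then emptied. In the slab $A\le0$, so the final density is non-negative and the criterion applies. Since $\int\phi A=0$, the slab gains exactly the fraction $\eta$ of what was outside. For $\alpha_+=\alpha_-$ the gain is uniform across the slab.

Let $N_{\rm in}$ and $N_{\rm out}$ be the numbers of atomic excitations inside and outside the slab. Restoring $l$, we obtain our central result.

*For every level number, local control and duration,*

$$N_{\rm in}(T)+\eta N_{\rm out}(T)\le N_{\rm in}(0)+\eta N_{\rm out}(0), \tag{10}$$

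*where*

$$\boxed{\ \eta=\Big(\sqrt{1+\xi^2}-\xi\Big)^2,\qquad \xi^2=\frac{4l^2(L+2l)}{w(L-w)(L-w+4l)}\ } \tag{11}$$

*The supremum of the efficiency for moving an excitation from outside into the slab is exactly $\eta$. It is approached by Eq. (6) for ramp-shaped initial densities $\rho_0\propto y+l$.*

For $w,l\ll L$, the smallest width at efficiency $\eta$ is

$$w_{\min}\simeq\frac{16\,\eta}{(1-\eta)^2}\,\frac{l^2}{L}. \tag{12}$$

When the loss is small it equals $4l/\sqrt{wL}$ to leading order. Also $\eta\le1/(4\xi^2)$, so the mean density delivered per initial excitation never exceeds $(L+2l)/(16l^2)$, however thin the slab. The function of $\xi$ in Eq. (11) is familiar from relaxation-optimized transfer between two coupled spins [13]. Here it bounds a continuum of modes.

The ramp shape is not a serious restriction. We again set $l=1$. For an incoming pulse, keep $U$ constant up to the right edge of the slab and continue it in proportion to $y+2$. By Eq. (7) this stores the fraction $\beta$ as a ramp. A sufficiently long *free light pulse* can thus be loaded into the slab with efficiency arbitrarily close to $\beta\eta$.

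For an arbitrary stored profile, suppose that $\rho_0\le M=\mu N_{\rm out}$ outside the slab, with $\mu\le2$. In the left region solve

$$2U'=\sqrt{U^2+2\rho_0}-U,\qquad U(-L/2)=0 .$$

The right side is Lipschitz in $U$, and the solution has $A_+=\rho_0$. It obeys $U^2\le N_{\rm out}$ and $0\le2U'\le\min(\sqrt{2M},M/U)$. The number of excitations lost in emptying this region is therefore

$$2\int U'^2dz\le\int_0^{\sqrt{N_{\rm out}}}\min\Big(\sqrt{2M},\frac MU\Big)dU=M+\frac M2\ln\frac2\mu .$$

Store the emitted light as a ramp on the right, and treat the right region in the same way with $V$. The optimal efficiency for this profile then satisfies

$$\beta\eta\left[1-2\mu-\mu\ln(2/\mu)\right]\le\eta_{\rm opt}[\rho_0]\le\eta . \tag{13}$$

For a pulse spread over the medium, $\mu=O(l/L)$. Equation (11) thus gives the optimum for every such pulse, up to a relative correction of order $(l/L)\ln(L/l)$.

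It remains to hold the compressed excitation as a stationary pulse. Let $u=w/2-|z|$ in the slab, and let all amplitudes vanish outside it. In the slab take

$$
\begin{aligned}
E_\pm&=u\,e^{-\kappa t},\qquad p_\pm=(\pm cu'-\kappa u)\,e^{-\kappa t}/G,\\
S^2&=(\Gamma/\kappa-1)(p_+^2+p_-^2)-E_+^2-E_-^2,\\
\Omega_\pm&=-[(\Gamma-\kappa)p_\pm+GE_\pm]/S .
\end{aligned}\tag{14}
$$

The check is the same as for Eq. (6), using $G(p_++p_-)=-2\kappa E_\pm$. The pumps are static, and $S^2>0$ whenever $1/\kappa>1/\Gamma+w^2/(4cl)$. This exact mode has no tails and does not spread, at any width. Its lifetime can be made arbitrarily long. As $\kappa\to0$ the normalized mode tends to the uniform spin wave delivered by the symmetric compression.

The photonic fraction of the mode (14) is

$$\frac{N_{\rm ph}}{N}=\frac{\kappa w^2}{12\,cl}\Big(1+\frac{\kappa^2w^2}{12c^2}\Big)^{-1},$$

where $N$ counts all excitations. This is small for a thin slab, but nearly the largest possible. Consider any mode whose amplitudes decay as $e^{-\kappa t}$ and whose light vanishes outside the slab. Equations (1) and (3) and Wirtinger's inequality give

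$$\kappa N\ge\frac lc\sum_\sigma\int\big(s_\sigma c|E_\sigma|'-\kappa|E_\sigma|\big)^2dz\ge\frac{\pi^2cl}{w^2}N_{\rm ph},$$

because the cross term integrates to zero. For $\kappa w\ll c$, no level scheme improves on the mode (14) by more than a factor $12/\pi^2$.

These results compare with earlier work as follows.

i) The shape preservation of Ref. [4] holds in the adiabatic limit, where the loss is dropped. Equations (6), (11) and (14) include the loss and need no adiabatic elimination. At fixed $l$, Eq. (10) shows that going beyond $m=4$ cannot improve the optimal compression. The sharp patterns of Ref. [4] are beats between probes of different frequency, and they do not appear in the stored density. Equation (11) also settles the optimization left open in Ref. [3].

ii) Applied to the slab, Eq. (7) shows that a scheme in which light enters it only once has efficiency at most $w/(w+2l)$, the value reached in Ref. [8]. Such a scheme needs $w\ge2\eta l/(1-\eta)$. The width (12) is smaller by the factor $(1-\eta)L/(8l)$, which grows without bound with the optical depth. The gain arises because the outer regions return the light to the slab many times.

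iii) Using atoms as a cavity is due to Refs. [9,10]. In particular, Ref. [9] found numerically an error of order $C^{-1/2}$, with $C$ the cooperativity, for transfer between impurity atoms in an ordered lattice. This anticipates our square-root loss. The new elements here are the complete reachability criterion, the exact optimum over all controls, and its attainment in a gas with no spatial order.

iv) The Compton limit of Ref. [5] concerns eigenstates of a static potential under uniform pumps. It does not restrict the mode (14), whose pumps vary across the slab.

For an experiment, a simpler sequence comes close to the optimum. It needs only plane-wave pumps and $\pi$ phase flips of the spin wave in the slab, which could be imprinted by an ac Stark beam [14]. Detune the pumps by $|\Delta|\gg\Omega,\ \Gamma L/l$, and neglect the light transit time. Eliminating $P$ and $E$ and dropping a uniform light shift gives, for the forward pump alone,

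$$\partial_tS=-\gamma\Big[S+\frac1l\int_{-L/2}^zS\,dz'\Big],\qquad\gamma=\frac{\Gamma\Omega^2}{\Delta^2}.$$

For the backward pump the integral runs from $z$ to $L/2$. Repeat the cycle "forward pump, flip, backward pump, flip", with equal pump times much shorter than $l/(\gamma L)$. On average the integral term becomes $(2l)^{-1}\int\chi(z,z')S(z')dz'$. Here $\chi=\mathrm{sgn}(z-z')$ if exactly one of the two points is in the slab, and $\chi=1$ otherwise.

Take $S=X\,\mathrm{sgn}(z)/\sqrt{2D}$ outside the slab and $S=Y/\sqrt w$ inside. The outer part is a zero-mean spin wave of the kind observed in Ref. [15]. The averaged equation closes on these two amplitudes:

$$\dot X=-\gamma X-JY,\qquad\dot Y=-\gamma\Big(1+\frac w{2l}\Big)Y+JX,\qquad J=\frac\gamma l\sqrt{\frac{wD}2}.$$

Starting from $X=1$ and $Y=0$,

$$Y=\frac{J}{\tilde J}\,e^{-\gamma(1+w/4l)t}\sin\tilde Jt,\qquad\tilde J^2=J^2-\Big(\frac{\gamma w}{4l}\Big)^2 . \tag{15}$$

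At $t=\pi/(2\tilde J)$ and for $w\ll l\ll L$, the efficiency is $Y^2\simeq e^{-\pi\xi}$. For small $\xi$ the loss exceeds the optimum $2\xi$ only by a factor $\pi/2$.

As an example, take a cold cloud with $L=2$ cm, intensity optical depth $2L/l=1000$, and $w=l/4=10\ \mu$m. This is a 2000-fold reduction in length. Equation (11) gives an efficiency of $0.70$ and Eq. (15) gives $0.55$, while the single-entry limit is $0.11$.

These figures refer to the ideal model. It assumes one transverse mode, independent spontaneous emission, and a slab that spans many wavelengths and holds many more atoms than excitations. It omits atomic motion and pump scattering from $|b\rangle$. Spin decay leaves the upper bounds valid, but limits how closely a long pulse can approach them.

To summarize, Eq. (5) characterizes every change of density profile that local control can produce in a multi-level EIT medium, and Eq. (11) gives the exact cost of compression. The ultimate localization length is of order $l^2/L$, and the compressed pulse can be held with a nearly maximal photonic component. Efficient loading of an optically thin region should be useful for short-range interactions between stored photons, such as Rydberg blockade at small optical depth per blockade radius.

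---

[1] M. Bajcsy, A. S. Zibrov, and M. D. Lukin, Nature **426**, 638 (2003).

[2] J. L. Everett, D. B. Higginbottom, G. T. Campbell, P. K. Lam, and B. C. Buchler, *Stationary light in atomic media*, arXiv:1905.00589.

[3] F. E. Zimmer, A. André, M. D. Lukin, and M. Fleischhauer, Opt. Commun. **264**, 441 (2006); arXiv:quant-ph/0602197.

[4] X.-J. Liu, X. Liu, Z.-X. Liu, L. C. Kwek, and C. H. Oh, *Tightly localized stationary pulses in multi-level atomic system*, arXiv preprint (June 2006).

[5] J. Otterbach, R. G. Unanyan, and M. Fleischhauer, Phys. Rev. Lett. **102**, 063602 (2009); arXiv:0811.2116.

[6] D.-A. Chen *et al.*, *Inhomogeneous mass trap for dark-state polaritons in atomic media*, arXiv:2603.18451.

[7] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

[8] J. L. Everett *et al.*, *Time-reversed and coherently-enhanced memory*, arXiv:1901.07144, Appendix A.

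[9] D. E. Chang, L. Jiang, A. V. Gorshkov, and H. J. Kimble, New J. Phys. **14**, 063003 (2012); arXiv:1201.0643.

[10] O. Lahad and O. Firstenberg, Phys. Rev. Lett. **119**, 113601 (2017); I. Iakoupov, J. Borregaard, and A. S. Sørensen, Phys. Rev. Lett. **120**, 010502 (2018).

[11] D. Stefanatos and N. Khaneja, *Semidefinite programming and reachable sets of dissipative bilinear control systems*, arXiv:math/0504308.

[12] M. Fleischhauer, S. F. Yelin, and M. D. Lukin, Opt. Commun. **179**, 395 (2000).

[13] N. Khaneja, T. Reiss, B. Luy, and S. J. Glaser, J. Magn. Reson. **162**, 311 (2003).

[14] M. Mazelanik, M. Parniak, A. Leszczyński, M. Lipka, and W. Wasilewski, *Coherent spin-wave processor of stored optical pulses*, arXiv:1808.00927.

[15] J. L. Everett *et al.*, Nat. Phys. **13**, 68 (2017); arXiv:1609.08287.
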